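\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A Short Proof for Pricing Novel Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller signs a contract before she knows her production cost, and she reports that cost only after hearing from the buyer. Giovannoni and Hinnosaar showed that her best mechanism is a menu of two-part tariffs, which earns as much as if her report could be trusted. We give a short, self-contained proof. The upper bound on profit comes from one deviation in the original game, in which the top $1-\eps$ of buyer types imitate the whole population. It needs no revelation principle, no monotonicity of the allocation, and no envelope formula. The tariffs are then checked directly. We also give a short proof of their second main result: when delay is cheap, a dynamic price mechanism beats every static one.
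\end{abstract}

\section{Introduction}\label{S:intro}

A firm that takes an order for something it has never made does not know what the order will cost. Think of a workshop asked to build a one-off machine part. It can wait for the engineering work to finish before naming a price, but the customer then waits too. It can instead sign at once and let the price depend on the cost it later announces. By then, however, it knows something about what the customer will pay, and it may adjust the announcement accordingly.

\citet{GH}, henceforth GH, show that the seller can avoid both problems. She lets the buyer choose among two-part tariffs. Each consists of a fixed fee, which may be negative, and an \emph{at-will} price, at which she may deliver or decline once she knows her cost. With suitable fees, no mechanism earns more. The theorem and the tariffs are theirs. Our contribution is a simpler proof.

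The original proof has four stages. GH reduce arbitrary mechanisms to mechanisms with a garbling device (their Lemma~1, proved through three auxiliary lemmas). They solve a relaxed problem using monotonicity and the buyer's envelope formula (Proposition~1). They derive the fees by matching that formula with a second one for the seller (Proposition~2). Finally, they check that the fees average to zero (Corollary~1).\footnote{Result numbers refer to the revised version of GH, which contains the two-part tariffs.}

We replace the first two stages with one observation. Match the top $1-\eps$ of buyer types with the whole population, preserving rank, and let each of them imitate his match. Dropping the bottom $\eps$ raises average utility by a factor of at most $1/(1-\eps)$, because no type gets less than zero. This caps the average advantage that the imitators have over their matches. As $\eps\to0$, the cap becomes the virtual-surplus bound on profit. The argument applies to any equilibrium as it stands, so there is nothing to reduce. The last two stages become a direct check of the tariffs. The whole proof is in Sections~\ref{SS:constraints} and~\ref{S:general}.

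The same bound helps with the second main result of GH, which concerns mechanisms in which money moves only when the good does. We show that a dynamic mechanism of this kind beats all static ones when the discount factor is high, without solving for the best static mechanism and without differentiating the profit function.

\paragraph{Related literature.} The inequality in our Lemma~\ref{L:rent} is due to \citet{Myerson}, and the optimal allocation for bilateral trade goes back to \citet{Williams}. Only our derivation of the inequality differs from the usual one. It draws on the quantile view of virtual values in \citet{BR} and on the idea, developed by \citet{CDW}, that virtual values arise from weighting incentive constraints. The proportional rescaling of quantiles appears in \citet{DMSW} and \citet{Fei}, where it is used to approximate the gains from trade.

The implementation step also has predecessors. Balanced mechanisms that give a later mover a dominant strategy and the first mover Bayesian incentives go back to \citet{CR}. \citet{Celik} gives general conditions for implementation when types are revealed gradually, and \citet{Ambec} studies the order of communication under ex-post participation constraints. Our check of the buyer's incentives is the tangent-line argument familiar from menus of linear contracts \citep{LT}. Combining these tools with Myerson's would already shorten the proof in GH, but that route still passes through monotonicity and the envelope formula. Our proof of optimality uses neither for the upper bound, and it derives no envelope formula for either party.

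Section~\ref{S:model} sets out the model, and Section~\ref{S:general} proves the main theorem. Section~\ref{S:price} turns to price mechanisms, Section~\ref{S:ext} records two extensions, and Section~\ref{S:disc} concludes. Appendix~\ref{S:proofs} contains the proofs of uniqueness and of the result on price mechanisms.

\section{Model}\label{S:model}

\subsection{Setup}

\paragraph{Environment.} The model is that of GH. A seller (she) may supply one unit to a buyer (he). His value $\theta$ and her cost $\omega$ are independent. Their distributions $F$ and $G$ have positive densities $f$ and $g$ on $[0,1]$, and we set $G(x)=0$ for $x<0$. The virtual valuation
\[
\psi(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)}
\]
is strictly increasing.\footnote{GH also assume that the virtual cost is increasing. We do not need this, nor continuity of $\psi$.} We write $x^+=\max\{x,0\}$.

\paragraph{Timing.} The seller first commits to a mechanism, which consists of message spaces and outcome functions $q_0,t_0,q_1,t_1$. At time 0 the buyer, who knows $\theta$, either stays out, leaving both parties with zero, or sends a public message $b_0$. The seller sees $b_0$, learns $\omega$, and sends a public message $s$. The good is delivered with probability $q_0(b_0,s)$, and the buyer pays $t_0(b_0,s)$. At time 1 he sends another message $b_1$, which leads to delivery with probability $q_1(b_0,b_1,s)$ and a payment $t_1(b_0,b_1,s)$. Payments may have either sign, while $q_0,q_1\ge0$ and $q_0+q_1\le1$.

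\paragraph{Payoffs.} Time 1 is discounted by $\delta\in(0,1)$. With $q=q_0+\delta q_1$ and $t=t_0+\delta t_1$, the buyer gets $\theta q-t$ and the seller gets $t-\omega q$.

\paragraph{Maximization problem.} The seller chooses a mechanism and a perfect Bayesian equilibrium of it, possibly mixed, to maximize her expected profit. As usual, outcome functions and strategies are measurable and expected payoffs are finite.

\subsection{The Buyer's Constraints}\label{SS:constraints}

Fix any mechanism and any equilibrium. Let $q(\theta,\omega)\in[0,1]$ be the expected discounted allocation when the types are $(\theta,\omega)$, and let $Q(\theta)$ be its average over $\omega$. Let $T(\theta)$ be the expected discounted payment of type $\theta$, and $U(\theta)=\theta Q(\theta)-T(\theta)$ his utility.

Every type can stay out. Any type $y$ can also copy the entire strategy of type $\theta$, at both dates. The seller's strategy depends only on $(\omega,b_0)$, and $\omega$ is independent of the buyer's type, so copying yields exactly $Q(\theta)$ and $T(\theta)$. Hence
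\begin{equation}\label{E:IC}
U(\theta)\ge0
\qquad\text{and}\qquad
U(y)\ge U(\theta)+(y-\theta)Q(\theta)
\qquad\text{for all }\theta,y.
\end{equation}
Payments cancel in total surplus, so the seller's profit is
\begin{equation}\label{E:profit}
V=\E\big[(\theta-\omega)\,q(\theta,\omega)\big]-\E\,U(\theta).
\end{equation}

\section{General Mechanisms}\label{S:general}

\subsection{Benchmark}

We first bound the buyer's expected utility from below.

\begin{lemma}\label{L:rent}
In every equilibrium, $\E\,U(\theta)\ge\E\big[(\theta-\psi(\theta))\,Q(\theta)\big]$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$, define $\theta_\eps\ge\theta$ by
\[
F(\theta_\eps)=F(\theta)+\eps\,(1-F(\theta)).
\]
Since $F(\theta)$ is uniform on $[0,1]$, $F(\theta_\eps)$ is uniform on $[\eps,1]$. That is, $\theta_\eps$ is a random draw from the top $1-\eps$ of types. As $U\ge0$, it follows that $(1-\eps)\,\E\,U(\theta_\eps)\le\E\,U(\theta)$. Rearranging, and then letting $\theta_\eps$ copy $\theta$ in \eqref{E:IC},
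\[
\frac{\E\,U(\theta)}{1-\eps}
\;\ge\;\E\left[\frac{U(\theta_\eps)-U(\theta)}{\eps}\right]
\;\ge\;\E\left[\frac{\theta_\eps-\theta}{\eps}\,Q(\theta)\right].
\]
Let $\eps\to0$. Wherever $F'=f$, and so almost everywhere, the definition of $\theta_\eps$ gives $(\theta_\eps-\theta)/\eps\to(1-F(\theta))/f(\theta)=\theta-\psi(\theta)$. The last integrand is nonnegative, so Fatou's lemma gives the claim.
\end{proof}

\begin{proposition}\label{P:bound}
The profit in every equilibrium of every mechanism satisfies
\begin{equation}\label{E:bound}
V\;\le\;\E\big[(\psi(\theta)-\omega)\,q(\theta,\omega)\big]\;\le\;V^B:=\E\big[(\psi(\theta)-\omega)^+\big].
\end{equation}
\end{proposition}

\begin{proof}
Substitute Lemma~\ref{L:rent} into \eqref{E:profit}, and use $0\le q\le1$.
\end{proof}

The seller's incentives played no part. The bound therefore also covers the benchmark in which she can commit to report her cost truthfully, and the reduced-form mechanisms of GH, since both satisfy \eqref{E:IC} and \eqref{E:profit}.

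\subsection{Optimal Mechanisms}

Write $Q^*(x)=G(\psi(x))$ and $U^*(x)=\int_0^xQ^*(y)\,dy$, and define the fee
\begin{equation}\label{E:fee}
\lambda(x)=(x-\psi(x))\,Q^*(x)-U^*(x).
\end{equation}
It is zero whenever $\psi(x)\le0$. The main theorem is Proposition~2 of GH, which we state with optimality over all mechanisms.

\begin{proposition}\label{P:optimal}
Let the buyer report a value $x\in[0,1]$, let the seller then report a cost $s\in[0,1]$, and set
\begin{equation}\label{E:tariff}
q_0(x,s)=\one[s\le\psi(x)],\qquad
t_0(x,s)=\lambda(x)+\psi(x)\,\one[s\le\psi(x)],\qquad
q_1=t_1=0.
\end{equation}
Participation and truthful reporting form an equilibrium, in which the seller's report is optimal after every $x$ whatever her beliefs. The profit is $V^B$, so the mechanism is optimal.
\end{proposition}

\begin{proof}
\emph{The seller.} Her payoff is $\lambda(x)+(\psi(x)-\omega)\one[s\le\psi(x)]$. It does not involve $\theta$, and $s=\omega$ maximizes it.

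\emph{The buyer.} By \eqref{E:fee}, type $\theta$ who reports $x$ expects
\[
(\theta-\psi(x))\,Q^*(x)-\lambda(x)=U^*(x)+(\theta-x)\,Q^*(x)\le U^*(\theta).
\]
The inequality holds because $Q^*$ is nondecreasing, and it is an equality at $x=\theta$. Since $U^*\ge0$, he participates and reports truthfully.

\emph{The profit.} The seller earns $\E\,\lambda(\theta)+V^B$. Exchanging the order of integration in the second term below,
\[
\E\,\lambda(\theta)=\int_0^1(1-F(y))\,Q^*(y)\,dy-\int_0^1\!\int_0^\theta Q^*(y)\,dy\,dF(\theta)=0.
\]
So the bound in Proposition~\ref{P:bound} is attained.
\end{proof}

This completes the proof of the main theorem. Report $x$ selects the tariff with at-will price $\psi(x)$ and fee $\lambda(x)$. The fees average to zero, and the top type receives a subsidy, since $\lambda(1)=-U^*(1)<0$. With uniform distributions, the fee attached to the price $p$ is $p/2-3p^2/4$, which turns negative at $p=2/3$.

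GH also point out that the transfers are pinned down when both parties report their types in turn. The next result makes this precise.

\begin{corollary}\label{C:unique}
In every equilibrium with profit $V^B$, we have $q(\theta,\omega)=\one[\omega\le\psi(\theta)]$ and $U=U^*$ almost everywhere. If it is a truthful equilibrium of a mechanism in which both parties report their types and $q_1=t_1=0$, then $t_0$ agrees with \eqref{E:tariff} almost everywhere.
\end{corollary}

The proof is in Appendix~\ref{A:unique}.

\section{Price Mechanisms}\label{S:price}

The optimal fees change hands even when the good does not. GH therefore also study mechanisms that rule this out.

\begin{definition}
A \emph{price mechanism} is a mechanism, together with a pure-strategy equilibrium, in which $q_0$ and $q_1$ take values in $\{0,1\}$ and $t_\tau=0$ whenever $q_\tau=0$. It is \emph{ex-ante} if $q_1\equiv0$ and \emph{ex-post} if $q_0\equiv0$. It is \emph{static} in either case, and \emph{dynamic} otherwise.\footnote{GH give the definition in their reduced form. The proof below applies to that version as well. Its upper bounds use only \eqref{E:IC}, \eqref{E:profit} and the seller's optimality after each message, and the dynamic mechanism it constructs is their D-mechanism with zero reserve.}
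\end{definition}

Let $V^{EA}$ be the supremum of the profits from ex-ante price mechanisms. It does not depend on $\delta$. The following is the second main result of GH (their Proposition~4 and its corollary).

\begin{proposition}\label{P:dynamic}
\begin{enumerate}
\item $V^{EA}<V^B$.
\item No ex-post price mechanism earns more than $\delta V^B$.
\item For every $\delta\in(0,1)$, some dynamic price mechanism earns more than $\delta V^B$.
\end{enumerate}
Hence, whenever $\delta\ge\overline\delta:=V^{EA}/V^B$, a dynamic price mechanism strictly beats every static one, and $\overline\delta<1$.
\end{proposition}

The proof is in Appendix~\ref{A:dynamic}. For the first part, a nearly optimal ex-ante mechanism would have to charge type $\theta$ an at-will price near $\psi(\theta)$ with no fee, and the highest types would then prefer a lower price. For the third, the seller serves a small group of top types at once. The saving in delay is proportional to the size of the group, while the effect of her lower prices at time 1 is of smaller order.

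\section{Extensions}\label{S:ext}

\subsection{Irregular Distributions}

Regularity matters for the formula \eqref{E:tariff}, but not for the conclusion that two-part tariffs suffice.

\begin{proposition}\label{P:irregular}
Let $F$ be any distribution on $[0,1]$. For every equilibrium of every mechanism, some menu of at-will two-part tariffs has an equilibrium that gives each buyer type the same utility and gives the seller at least as much profit from each type.
\end{proposition}

\begin{proof}
For each $x\in[0,1]$, offer the at-will price $p(x)=G^{-1}(Q(x))\in[0,1]$ with the fee $T(x)-p(x)Q(x)$. It is optimal for the seller to deliver when $\omega\le p(x)$. Tariff $x$ thus gives the buyer delivery probability $Q(x)$ and expected payment $T(x)$. By \eqref{E:IC}, type $\theta$ is willing to choose tariff $\theta$, so utility and revenue are unchanged. The difference $d(\omega)=q(\theta,\omega)-\one[\omega\le p(\theta)]$ has mean zero and satisfies $(\omega-p(\theta))\,d(\omega)\ge0$. Therefore $\int_0^1\omega\,d(\omega)\,dG(\omega)\ge0$, so the expected cost has not risen.
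\end{proof}

What remains is the nonlinear pricing problem of \citet{MR}, in which delivering with probability $Q$ costs $\int_0^QG^{-1}(z)\,dz$.

\subsection{Efficiency}

The two incentive checks in Proposition~\ref{P:optimal} hold for any nondecreasing price function in place of $\psi$. Taking the price to be $x$ itself gives the efficient allocation $\one[\omega\le\theta]$, with the fee $-\int_0^xG(y)\,dy$. The seller's expected gain from delivery is $\E(x-\omega)^+=\int_0^xG(y)\,dy$, so she breaks even after every report. This is the efficiency result of GH.

\section{Discussion}\label{S:disc}

The seller's ability to learn from the buyer makes it awkward to describe all feasible mechanisms. The main theorem does not require such a description. One deviation by the buyer bounds the profit in every equilibrium, and one menu reaches the bound. Of the original proof, only the calculation of the mean fee remains. The garbling device, the relaxed problem and the two envelope formulas are no longer needed for optimality. Payoff equivalence enters only in the uniqueness statement, as a telescoping sum.

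We have not revisited the description in GH of the best ex-ante price menu, or their results on costly learning. Their question of which dynamic price mechanism is best also lies outside our argument, because the restriction to prices brings the seller's incentives back into the upper bound.

\begin{thebibliography}{99}

\bibitem[Ambec(2007)]{Ambec}
Ambec, S. (2007). Sequential communication with ex post participation constraints. \emph{Journal of Economic Theory}, 137(1), 733--744.

\bibitem[Bulow and Roberts(1989)]{BR}
Bulow, J. and Roberts, J. (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5), 1060--1090.

\bibitem[Cai et al.(2016)]{CDW}
Cai, Y., Devanur, N.~R. and Weinberg, S.~M. (2016). A duality-based unified approach to Bayesian mechanism design. \emph{Proceedings of STOC 2016}. Full version: arXiv:1812.01577.

\bibitem[Celik(2015)]{Celik}
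Celik, G. (2015). Implementation by gradual revelation. \emph{RAND Journal of Economics}, 46(2), 271--296.

\bibitem[Cr\'emer and Riordan(1985)]{CR}
Cr\'emer, J. and Riordan, M.~H. (1985). A sequential solution to the public goods problem. \emph{Econometrica}, 53(1).

\bibitem[Deng et al.(2022)]{DMSW}
Deng, Y., Mao, J., Sivan, B. and Wang, K. (2022). Approximately efficient bilateral trade. \emph{Proceedings of STOC 2022}.

\bibitem[Fei(2022)]{Fei}
Fei, Y. (2022). Improved approximation to first-best gains-from-trade. \emph{Proceedings of WINE 2022}.

\bibitem[Giovannoni and Hinnosaar(2022)]{GH}
Giovannoni, F. and Hinnosaar, T. (2022). Pricing novel goods. arXiv:2208.04985, revised version.

\bibitem[Laffont and Tirole(1986)]{LT}
Laffont, J.-J. and Tirole, J. (1986). Using cost observation to regulate firms. \emph{Journal of Political Economy}, 94(3), 614--641.

\bibitem[Mussa and Rosen(1978)]{MR}
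Mussa, M. and Rosen, S. (1978). Monopoly and product quality. \emph{Journal of Economic Theory}, 18(2), 301--317.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 58--73.

\bibitem[Williams(1987)]{Williams}
Williams, S.~R. (1987). Efficient performance in two agent bargaining. \emph{Journal of Economic Theory}, 41(1), 154--172.

\end{thebibliography}

\appendix
\section{Proofs}\label{S:proofs}

Write $q^*(\theta,\omega)=\one[\omega\le\psi(\theta)]$. The bound \eqref{E:bound} gives
\begin{equation}\label{E:gap}
V^B-V\;\ge\;\E\big[\,|\psi(\theta)-\omega|\cdot|q(\theta,\omega)-q^*(\theta,\omega)|\,\big].
\end{equation}

\subsection{Proof of Corollary~\ref{C:unique}}\label{A:unique}

\begin{proof}
If $V=V^B$, then \eqref{E:gap} forces $q=q^*$ almost everywhere, and \eqref{E:profit} then gives $\E\,U=\E\,U^*$. Let $Z$ be the full-measure set of $\theta<1$ for which $q(\theta,\cdot)=q^*(\theta,\cdot)$ almost everywhere.

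For $x<y$ in $Z$, \eqref{E:IC} places $U(y)-U(x)$ between $(y-x)Q^*(x)$ and $(y-x)Q^*(y)$. The same holds for $U^*$. So $D=U-U^*$ satisfies
\[
|D(y)-D(x)|\le(y-x)\big(Q^*(y)-Q^*(x)\big).
\]
Summing this along a partition of $[x,y]$ with points in $Z$ and mesh at most $h$ gives $|D(y)-D(x)|\le h$, for any $h>0$. Thus $D$ is constant on $Z$. The constant is zero because $\E\,D=0$.

For the transfers, fix $\theta\in Z$ and consider only costs at which $q=q^*$. Two such costs with the same allocation must receive the same transfer, or one would imitate the other. So $t_0=A+Bq^*$ for some numbers $A$ and $B$. If $\psi(\theta)>0$, costs just below $\psi(\theta)$ choose to deliver and costs just above it decline, which forces $B=\psi(\theta)$. If $\psi(\theta)\le0$, then $q^*=0$ almost surely and we may take $B=\psi(\theta)$. In both cases, $U(\theta)=U^*(\theta)$ gives $A=\lambda(\theta)$.
\end{proof}

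\subsection{Proof of Proposition~\ref{P:dynamic}}\label{A:dynamic}

\begin{proof}
The derivative of $-p(1-F(p))$ is $\psi(p)f(p)$ almost everywhere, so
\begin{equation}\label{E:MR}
(p-\omega)(1-F(p))=\int_p^1(\psi(\theta)-\omega)\,dF(\theta).
\end{equation}
Taking $\omega=0$ shows that the average of $\psi$ over $[p,1]$ is $p$. Since $\psi$ is increasing and at most 1, it follows that $\psi(y)\to1$ as $y\to1$. In particular, $V^B>0$.

\emph{Part 1.} Suppose that a sequence of ex-ante price mechanisms has profits tending to $V^B$. By \eqref{E:gap}, we may pass to a subsequence along which $\int_0^1|\psi(\theta)-\omega|\,|q_n-q^*|\,dG(\omega)\to0$ for almost every $\theta$. As $G$ has no atoms, $Q_n(\theta)\to G(\psi(\theta))$ for these types. Call such a type \emph{good} if also $0<\psi(\theta)<1$. Almost all types near 1 are good.

For a good type $\theta$ and large $n$, the seller delivers at some costs and declines at others. Declining pays her nothing. All the delivering messages that she uses must pay the same amount $p_n(\theta)$, so she delivers if $\omega<p_n(\theta)$ and declines if $\omega>p_n(\theta)$. Hence $Q_n=G(p_n)$ and $T_n=p_nG(p_n)$, and $p_n(\theta)\to\psi(\theta)$. For good types $x$ and $y$, the limit of \eqref{E:IC} is therefore
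\[
(y-\psi(y))\,G(\psi(y))\ge(y-\psi(x))\,G(\psi(x)).
\]
Fix $x$ and let $y\to1$ through good types. The left side tends to zero and the right side to $(1-\psi(x))G(\psi(x))>0$, a contradiction.

\emph{Part 2.} Here $q\le\delta$, so the first inequality in \eqref{E:bound} gives $V\le\delta V^B$.

\emph{Part 3.} By \eqref{E:MR}, the function $p\mapsto(p-\omega)(1-F(p))$ has a unique maximizer on $[0,1]$, namely $P(\omega)=\inf\{\theta:\psi(\theta)\ge\omega\}\ge\omega$, and
\[
V^B=\E\big[(P-\omega)(1-F(P))\big].
\]
Fix a cutoff $a\in(0,1)$ and put $\eta=1-F(a)$. Let $p_a(\omega)$ be the smallest maximizer of $(p-\omega)(F(a)-F(p))$ over $[0,a]$. Consider the following mechanism. The buyer may buy at time 0 for
\[
p_0=(1-\delta)\,a+\delta\,\E\,p_a .
\]
If he waits, the seller names a price in $[0,1]$, which he accepts or rejects at time 1.

It is an equilibrium for types $\theta\ge a$ to buy at once, for the seller to name $p_a(\omega)$, and for a waiting buyer to accept any price up to his value. Indeed, $p_a(\omega)$ is optimal against the types below $a$, since a price above $a$ earns zero, as does $a$ itself. Waiting gives the buyer at least zero. His gain from buying at once, $\theta-p_0-\delta\,\E(\theta-p_a)^+$, is increasing in $\theta$ and vanishes at $a$.

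Next,
\begin{equation}\label{E:revealed}
(p_a-\omega)(F(a)-F(p_a))\ge(P-\omega)(F(a)-F(P)).
\end{equation}
If $P\le a$, this follows from the definition of $p_a$. If $P>a$, the right side is at most zero and the left side is at least zero. Using \eqref{E:revealed}, the profit $V(a)$ satisfies
\begin{align*}
V(a)&=\eta\,(p_0-\E\,\omega)+\delta\,\E\big[(p_a-\omega)(F(a)-F(p_a))\big]\\
&\ge\eta\,(p_0-\E\,\omega)+\delta V^B-\delta\eta\,\E(P-\omega)\\
&=\delta V^B+\eta\,\big[(1-\delta)(a-\E\,\omega)-\delta\,\E(P-p_a)\big].
\end{align*}
Let $a\to1$. By \eqref{E:revealed}, every limit point of $p_a(\omega)$ maximizes $(p-\omega)(1-F(p))$, so $p_a(\omega)\to P(\omega)$. By bounded convergence, the bracket tends to $(1-\delta)(1-\E\,\omega)>0$. Hence $V(a)>\delta V^B$ for $a$ close to 1.

Finally, if $\delta\ge\overline\delta$, every static price mechanism earns at most $\max\{V^{EA},\delta V^B\}=\delta V^B$, and Part~1 gives $\overline\delta<1$.
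\end{proof}

\end{document}
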